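\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\st}{\mathfrak{st}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lhat}{\widehat{\mathcal{L}(\mathfrak{b})}}
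\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\Alt}{Alt}
\allowdisplaybreaks

\begin{document}

\title[The classification of $(\Theta_n,sl_n)$-graded Lie algebras]
{A short proof of the classification of $(\Theta_n,sl_n)$-graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $(\Theta_n,sl_n)$-graded Lie algebras are generated as ideals by a copy of
$sl_n$, under which they split into adjoint and trivial modules, the natural
module, its symmetric and exterior squares, and their duals. Baranov and Yaseen
showed that for $n\ge5$, with a vanishing condition when $n=5,6$, they are the
unitary Lie algebras of certain hermitian forms, up to central isogeny. We give
a short proof of this theorem and of the description of the central extensions.
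It rests on the action of the alternating group and on a Steinberg
presentation, and needs no tensor product decompositions.
\end{abstract}

\maketitle

\section{Introduction}

The classification of root graded Lie algebras began with the work of Berman
and Moody \cite{BM} on the simply-laced types. Benkart and Zelmanov \cite{BZ}
dealt with the other reduced types. Allison, Benkart and Gao found the central
extensions \cite{ABG1} and extended the theory to the systems $BC_r$, $r\ge2$
\cite{ABG2}. Baranov and Yaseen \cite{BY} then classified the Lie algebras
graded by a set of weights $\Theta_n$ of $sl_n$, $n\ge5$, which goes beyond
the roots. The cases $n=3,4$ were studied by Yaseen \cite{Y}. De Medts and Smet
\cite{DS} have recently described the case $n=3$ by structurable algebras. Our
aim is to give a short and self-contained proof of the classification in
\cite{BY}.

We work over a field $\F$ of characteristic zero and fix $n\ge5$. Let
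$\fg=sl_n$, let $\ep_1,\dots,\ep_n$ be the weights of its natural module $V$,
and let
\[
\Theta_n=\{0,\ \pm\ep_i,\ \pm2\ep_i,\ \pm\ep_i\pm\ep_j\mid 1\le i\ne j\le n\}.
\]
Put $S=S^2V$ and $\Lambda=\wedge^2V$, and denote duals by primes. A
$\Theta_n$-graded Lie algebra $L$ (Definition \ref{def:graded}) has the
isotypic decomposition
\begin{equation}\label{eq:iso}
L=(\fg\otimes A)\oplus(V\otimes B)\oplus(V'\otimes B')\oplus(S\otimes C)
\oplus(S'\otimes C')\oplus(\Lambda\otimes E)\oplus(\Lambda'\otimes E')\oplus D,
\end{equation}
where $D$ is the centraliser of $\fg$. We call $L$ \emph{admissible} if it is
$\Theta_n$-graded and satisfies the hypothesis of \cite{BY}, which is empty for
$n\ge7$:
\begin{equation}\label{eq:cond}
\begin{aligned}
&[\Lambda\otimes E,\Lambda\otimes E]=[\Lambda'\otimes E',\Lambda'\otimes E']=0
&&\text{if } n=5,6,\\
&[\Lambda\otimes E,V\otimes B]=[\Lambda'\otimes E',V'\otimes B']=0
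&&\text{if } n=5.
\end{aligned}
\end{equation}

The main theorem of \cite{BY} says that a perfect Lie algebra is admissible
exactly when it is centrally isogenous to a certain unitary Lie algebra $\fu$.
The proof given there computes all $\fg$-homomorphisms $M_1\otimes M_2\to M_3$
between the eight modules in \eqref{eq:iso}. It assembles the resulting
products on the multiplicity spaces into a coordinate algebra $\fb$, and then
determines the identities of $\fb$ and the action of $D$ case by case. We avoid
these computations and proceed as follows.
\begin{enumerate}
\item Admissibility means that the weight decomposition is a $\Z^n$-grading
(Proposition \ref{prop:Zn}). Reduced modulo $2$, this grading has a diagonal
part and one component $L_{pq}$ for each edge of the complete graph on
$\{0,1,\dots,n\}$ (Corollary \ref{cor:edges}).
\item The even permutation matrices permute these components. The coordinate
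algebra is just $\fb=L_{12}\oplus L_{01}$, and each of its three associative
laws is one instance of the Jacobi identity (Theorem \ref{thm:coord}).
\item The brackets between distinct components define a Steinberg Lie algebra,
which is the universal covering algebra of both $L$ and $\fu$ (Theorem
\ref{thm:st}). This proves the classification (Theorem \ref{thm:main}). No
knowledge of $D$ is needed up to this point.
\item The same presentation gives the multiplication in the universal covering
algebra, its centre $\HF(\fb)$, and the classification up to isomorphism
(Theorems \ref{thm:uce} and \ref{thm:iso}).
\end{enumerate}

Several of the tools are well known. Steinberg Lie algebras were studied by
Kassel and Loday \cite{KL}. Moving coordinates between root spaces by inner
automorphisms, and then comparing with a Steinberg algebra, is the method of
\cite{BM} in type $A$. When $L_{01}=0$ our presentation is that of the Steinberg
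unitary Lie algebra of Allison and Faulkner \cite{AF}, whose connection with
skew-dihedral homology is due to Gao \cite{G}. Elduque and Okubo \cite{EO}
obtain algebras with involution from actions of $S_4$ in a way that resembles
step (2). The algebra $\fu$ and the space $\HF(\fb)$ are taken from \cite{BY},
which follows \cite{ABG2}. The point of the present note is that, after step
(1), these methods apply to all seven non-trivial modules at once. No result of
\cite{BY} or of the theory of root graded Lie algebras is assumed. We use only
the basic representation theory of $sl_n$ and the general facts on central
extensions recalled in Section \ref{sec:class}.

Section \ref{sec:basic} contains the definitions and the action of the
alternating group. The two gradings are obtained in Section \ref{sec:mult} and
the coordinate algebra in Section \ref{sec:coord}. Section \ref{sec:class} is
devoted to the classification and the central extensions.

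\section{$\Theta_n$-graded Lie algebras}\label{sec:basic}

In this section we fix notation and describe a $\Theta_n$-graded Lie algebra as
a module for $\fg$ and for the alternating group. The indices $i,j,k,l$ always
lie in $\{1,\dots,n\}$, while $p,q,r,s$ may also be $0$. The matrix units are
denoted by $E_{ij}$.

\subsection{Definition and basic properties}

We regard $\ep_1,\dots,\ep_n$ as the standard basis of $\Z^n$ and put
$\ep_0=0$. For $\lambda\in\Z^n$ let $|\lambda|=\sum|\lambda_i|$, and call
$\sum\lambda_i$ the \emph{degree} of $\lambda$. Thus
$\Theta_n=\{\lambda\in\Z^n\mid|\lambda|\le2\}$. Two vectors define the same
weight of the diagonal subalgebra $\fh$ of $\fg$ if and only if they differ by
a multiple of $(1,\dots,1)$. As $n>4$, distinct elements of $\Theta_n$ define
distinct weights. If $L$ is a Lie algebra containing $\fg$, we write
$L_\lambda$ for its weight space when $\lambda\in\Theta_n$, and we put
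$L_\lambda=0$ for all other $\lambda\in\Z^n$.

\begin{defn}\label{def:graded}
A Lie algebra $L\supseteq\fg$ is \emph{$\Theta_n$-pregraded} if
$L=\bigoplus_{\lambda\in\Theta_n}L_\lambda$. It is \emph{$\Theta_n$-graded} if,
in addition, $L_0=\sum_{\lambda\ne0}[L_\lambda,L_{-\lambda}]$.
\end{defn}

\begin{lem}\label{lem:basic}
Let $L$ be $\Theta_n$-pregraded.
\begin{enumerate}
\item The $\fg$-module $L$ has a decomposition \eqref{eq:iso}.
\item The ideal generated by $\fg$ is
$G=\sum_{\lambda\ne0}(L_\lambda+[L_\lambda,L_{-\lambda}])$. In particular, $G$
is $\Theta_n$-graded, and $L$ is $\Theta_n$-graded if and only if $G=L$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $L$ has finitely many weights, the Poincar\'e--Birkhoff--Witt theorem
shows that each weight vector generates a finite-dimensional submodule. By
Weyl's theorem, $L$ is a direct sum of finite-dimensional simple modules. The
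dominant elements of $\Theta_n$ are $\ep_1-\ep_n$, $\ep_1$, $-\ep_n$, $2\ep_1$,
$-2\ep_n$, $\ep_1+\ep_2$, $-\ep_{n-1}-\ep_n$ and $0$, which are the highest
weights in \eqref{eq:iso}.

(2) The space $G$ is normalised by $L_0$ and contains $[L_\lambda,L]$ for
$\lambda\ne0$, so it is an ideal. It contains $\fg$. It lies in every ideal
containing $\fg$, because $L_\lambda=[\fh,L_\lambda]$ for $\lambda\neq0$.
\end{proof}

\subsection{The action of the alternating group}

Let $L$ be $\Theta_n$-graded. The group $SL_n(\F)$ acts naturally on each
summand of \eqref{eq:iso}. Its generators $I+tE_{ij}$ act as
$\exp(t\ad E_{ij})$, so it acts on $L$ by automorphisms. In particular the
alternating group $\Alt_n$ acts on $L$ through permutation matrices. Since
$n\ge5$, this group is $3$-transitive on $\{1,\dots,n\}$. We let it fix the
index $0$. For $p\ne q$ put
\[
L_{pq}=L_{qp}=\sum L_{\pm\ep_p\pm\ep_q},
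\]
the sum being over all choices of signs.

\begin{lem}\label{lem:alt}
Let $\sigma\in\Alt_n$.
\begin{enumerate}
\item $\sigma$ maps $L_{pq}$ onto $L_{\sigma p,\sigma q}$, and this map depends
only on $\sigma p$ and $\sigma q$.
\item If $p,j,k$ are distinct, $\sigma p=p$ and $\sigma j=k$, then
$[x,E_{jk}-E_{kj}]=\sigma x$ for all $x\in L_{pj}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f_i$ and $f_i'$ be the standard bases of $V$ and $V'$, and put
$W=V\oplus V'$. Each non-trivial simple summand of $L$ embeds in $W$ or in
$W\otimes W$. There a vector of weight $\pm\ep_p\pm\ep_q$ is a combination of
basis tensors whose subscripts are the non-zero members of $\{p,q\}$, each
occurring once. The permutation $\sigma$ just renames the subscripts, which
gives (1). The matrix $E_{kj}-E_{jk}$ sends $f_j$ to $f_k$ and $f'_j$ to
$f'_k$, and kills $f_p$ and $f_p'$ if $p\neq0$. So it renames $j$ as $k$, which
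gives (2).
\end{proof}

\section{Multiplication in $\Theta_n$-graded Lie algebras}\label{sec:mult}

In this section we find which products of weight spaces can be non-zero. The
conditions \eqref{eq:cond} enter only through the following proposition.

\begin{prop}\label{prop:Zn}
A $\Theta_n$-graded Lie algebra $L$ is admissible if and only if
\begin{equation}\label{eq:Zn}
[L_\lambda,L_\mu]\subseteq L_{\lambda+\mu}\quad\text{for all }
\lambda,\mu\in\Theta_n,
\end{equation}
where the sum $\lambda+\mu$ is taken in $\Z^n$.
\end{prop}

\begin{proof}
The weights of $V$ and $\Lambda$ have degrees $1$ and $2$, and all elements of
$\Theta_n$ have degree between $-2$ and $2$. So \eqref{eq:Zn} implies
\eqref{eq:cond}.

Conversely, let $L$ be admissible. The inclusion \eqref{eq:Zn} is automatic
unless $\lambda+\mu-\nu=(m,\dots,m)$ for some $\nu\in\Theta_n$ and $m\ne0$.
Call such a pair $(\lambda,\mu)$ exceptional. Then $|m|n\le6$, so $n\le6$ and
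$m=\pm1$. We treat $m=1$; for $m=-1$ replace all modules by their duals. The
degrees of $\lambda,\mu,-\nu$ add up to $n$, so they are $2,2,2$ if $n=6$, and
$2,2,1$ in some order if $n=5$. Elements of $\Theta_n$ of positive degree have
no negative coordinates. Hence, after exchanging $\lambda$ and $\mu$ if
necessary, there are distinct indices such that
\[
\lambda=\ep_i+\ep_j,\qquad \mu=\ep_k+\ep_l\quad\text{or (only for $n=5$)}\quad
\mu=\ep_k.
\]
We show that $[L_\lambda,L_\mu]=0$. The pairs $(2\ep_i,\mu)$ and
$(\ep_j-\ep_i,\mu)$ are not exceptional, and their sums lie outside $\Theta_n$.
So $L_\mu$ commutes with $L_{2\ep_i}$ and with $E_{ji}$, and therefore with
\[
[E_{ji},L_{2\ep_i}]=L_\lambda\cap(S\otimes C).
\]
If $\mu=\ep_k+\ep_l$, then likewise $L_\lambda$ commutes with
$L_\mu\cap(S\otimes C)$. What remains is a bracket of $\Lambda\otimes E$ with
$\Lambda\otimes E$ or, for $n=5$, with $V\otimes B$. It vanishes by
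\eqref{eq:cond}.
\end{proof}

Let $\cG$ be the group of subsets of $\{0,1,\dots,n\}$ of even size, with
symmetric difference as addition. Its two-element members are called
\emph{edges}. The homogeneous elements of a $\cG$-graded algebra are said to
have a \emph{type} in $\cG$.

\begin{cor}\label{cor:edges}
An admissible Lie algebra $L$ is $\cG$-graded. The component of type $\{p,q\}$
is $L_{pq}$, the component of type $\emptyset$ is
$L_0\oplus\bigoplus_i(L_{2\ep_i}\oplus L_{-2\ep_i})$, and the others are zero.
In particular, for distinct $p,q,r,s$,
\begin{equation}\label{eq:edges}
[L_{pq},L_{qr}]\subseteq L_{pr},\qquad [L_{pq},L_{rs}]=0.
\end{equation}
Moreover, the spaces $L_{pq}$ generate $L$.
\end{cor}

\begin{proof}
Apply the homomorphism $\Z^n\to\cG$, $\ep_i\mapsto\{0,i\}$, to the grading
\eqref{eq:Zn}. The algebra $L$ is generated by the $L_\lambda$ with
$\lambda\neq0$. Computing in $S$ and $S'$ gives
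$L_{2\ep_i}=[E_{ij},L_{\ep_i+\ep_j}]$ and
$L_{-2\ep_i}=[E_{ji},L_{-\ep_i-\ep_j}]$ for $j\ne i$, so the $L_{pq}$ suffice.
\end{proof}

\section{The coordinate algebra}\label{sec:coord}

We now show that the brackets \eqref{eq:edges} are governed by an associative
algebra with involution and a hermitian form.

\begin{defn}\label{def:coord}
A \emph{coordinate algebra} $\fb=\fa\oplus\cB$ consists of
\begin{itemize}
\item[(a)] a non-zero unital associative algebra $\fa$ with an involution
$\eta\colon a\mapsto\bar a$ and orthogonal idempotents $e_1,e_2$ such that
$e_1+e_2=1$ and $\bar e_1=e_2$;
\item[(b)] a unital right $\fa$-module $\cB$ with a hermitian form $\chi$, that
is, a bilinear map $\cB\times\cB\to\fa$ such that $\chi(u,va)=\chi(u,v)a$ and
$\chi(v,u)=\overline{\chi(u,v)}$.
\end{itemize}
The multiplication and the involution are extended to $\fb$ by $au=u\bar a$,
$uv=\chi(u,v)$ and $\bar u=u$. Here and below $a,b,c\in\fa$ and $u,v\in\cB$.

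A \emph{coordinatisation} of an admissible Lie algebra $L$ by $\fb$ is a family
of linear bijections $x_{ij}\colon\fa\to L_{ij}$ ($i\ne j$) and
$x_i\colon\cB\to L_{0i}$ such that $x_{ij}(e_1)=E_{ij}$ and, for distinct
$i,j,k,l$,
\begin{align}
x_{ij}(a)&=-x_{ji}(\bar a),\tag{R1}\label{R1}\\
[x_{ij}(a),x_{jk}(b)]&=x_{ik}(ab),\tag{R2}\label{R2}\\
[x_i(u),x_{ij}(a)]&=x_j(ua),\tag{R3}\label{R3}\\
[x_i(u),x_j(v)]&=x_{ij}(\chi(u,v)),\tag{R4}\label{R4}\\
[x_{ij}(a),x_{kl}(b)]&=[x_{ij}(a),x_k(u)]=0.\tag{R5}\label{R5}
\end{align}
\end{defn}

\begin{thm}[The structure theorem]\label{thm:coord}
Every admissible Lie algebra $L$ has a coordinatisation by a coordinate algebra
$\fb$, which is unique up to isomorphism. Every coordinatisation satisfies
\begin{equation}\label{eq:equiv}
\sigma x_{ij}(a)=x_{\sigma i,\sigma j}(a),\qquad \sigma x_i(u)=x_{\sigma i}(u)
\qquad(\sigma\in\Alt_n).
\end{equation}
\end{thm}

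\begin{proof}
Put $\fa=L_{12}$ and $\cB=L_{01}$. Define $x_{ij}(a)=\sigma a$ for any
$\sigma\in\Alt_n$ with $\sigma1=i$ and $\sigma2=j$, and $x_i(u)=\sigma u$ for
any $\sigma\in\Alt_n$ with $\sigma1=i$. By Lemma \ref{lem:alt}(1) these are
well-defined bijections satisfying \eqref{eq:equiv}. In view of
\eqref{eq:edges}, we may \emph{define} $\bar a$, $ab$, $ua$ and $\chi(u,v)$ by
\eqref{R1}--\eqref{R4} with $(i,j,k)=(1,2,3)$. Since $\Alt_n$ is $3$-transitive
and acts by automorphisms, these relations then hold for all distinct $i,j,k$.
The relation \eqref{R5} is part of \eqref{eq:edges}.

It remains to check the axioms. Using \eqref{R1} twice gives
$\bar{\bar a}=a$. The equalities
\[
x_{13}(ab)=[x_{21}(\bar a),x_{32}(\bar b)]=-x_{31}(\bar b\bar a),\qquad
x_{12}(\chi(u,v))=-[x_2(v),x_1(u)]=-x_{21}(\chi(v,u))
\]
give $\overline{ab}=\bar b\bar a$ and $\overline{\chi(u,v)}=\chi(v,u)$. If
$[x,z]=0$, then the Jacobi identity reads $[[x,y],z]=[x,[y,z]]$. By \eqref{R5}
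this applies to the triples
\[
(x_{12}(a),x_{23}(b),x_{34}(c)),\qquad (x_1(u),x_{12}(a),x_{23}(b)),\qquad
(x_1(u),x_2(v),x_{23}(a)),
\]
and yields, respectively,
\[
(ab)c=a(bc),\qquad (ua)b=u(ab),\qquad \chi(u,v)a=\chi(u,va).
\]
Put $e_1=E_{12}$, $e_2=-E_{21}$ and $1=e_1+e_2$. Then $x_{ij}(e_1)=E_{ij}$ and
$x_{ij}(e_2)=-E_{ji}$, so $\bar e_1=e_2$. Since $x_{jk}(1)=E_{jk}-E_{kj}$,
Lemma \ref{lem:alt}(2) says that $a1=a$ and $u1=u$. Applying the involution
gives $1a=a$. Finally, $[E_{12},E_{23}]=E_{13}$ means that $e_1^2=e_1$, so
$e_1$ and $e_2=1-e_1$ are orthogonal idempotents.

For the uniqueness, take any coordinatisation of $L$. By \eqref{R1} it has
$x_{jk}(1)=E_{jk}-E_{kj}$. By Lemma \ref{lem:alt}(2) and
\eqref{R1}--\eqref{R3}, changing one index of $x_{ij}(a)$ or $x_i(u)$ amounts
to applying a permutation which makes this change. Changing the indices one at
a time, we see that $x_{12}$ and $x_1$ identify the given coordinatisation with
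the one constructed above.
\end{proof}

\section{Central extensions and classification}\label{sec:class}

A \emph{covering} is a surjective homomorphism of perfect Lie algebras whose
kernel is central. We use two standard facts \cite[Sections 7.8 and 7.9]{W}.
First, every central extension of $\fg$ splits. Second, every perfect Lie
algebra $L$ has a universal central extension $U\to L$; this is a covering, and
every central extension of $U$ splits. We call $U$ the \emph{universal covering
algebra} of $L$. Perfect Lie algebras with isomorphic universal covering
algebras are \emph{centrally isogenous}. Note that a $\Theta_n$-graded Lie
algebra is perfect by Lemma \ref{lem:basic}(2).

\subsection{Coverings of admissible Lie algebras}

The argument of the next lemma is the usual one for root graded Lie algebras,
cf.\ \cite{BM,ABG1}.

\begin{lem}\label{lem:cover}
Let $\psi\colon K\to L$ be a covering. If one of $K$ and $L$ is admissible,
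then so is the other, and $\psi$ identifies their copies of $\fg$. Moreover,
$\psi\colon K_\lambda\to L_\lambda$ is bijective for $\lambda\ne0$, and the
coordinatisations of $K$ and $L$ correspond under $\psi$.
\end{lem}

\begin{proof}
A copy of $\fg$ in $K$ meets $\ker\psi$ trivially, and a copy of $\fg$ in $L$
lifts to $K$. So $\psi$ is a map of $\fg$-modules. In both cases $L$ is a sum
of finite-dimensional submodules. Let $x\in K$, and let $M$ be a
finite-dimensional submodule of $L$ containing $\psi(x)$. As $\ker\psi$ is
central, $[\fg,\psi^{-1}(M)]$ is a quotient of $\fg\otimes M$. Hence $x$ lies
in the finite-dimensional submodule $\F x+[\fg,\psi^{-1}(M)]$. By Weyl's
theorem $K\cong L\oplus\ker\psi$ as a module, with $\ker\psi$ trivial. So both
algebras are pregraded, and $\psi$ is bijective on the spaces of non-zero
weight.

Let $G$ be the ideal of $K$ generated by $\fg$. Then $\psi(G)$ is the ideal of
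$L$ generated by $\fg$. If $G=K$, then $\psi(G)=L$. If $\psi(G)=L$, then
$K=G+\ker\psi$, so $K=[K,K]\subseteq G$. Thus both algebras are
$\Theta_n$-graded. The inclusion \eqref{eq:Zn} is automatic for
$\mu=-\lambda$. Otherwise it concerns vectors of non-zero weight, so it holds
in $K$ if and only if it holds in $L$. The relations
\eqref{R1}--\eqref{R5} also involve only non-zero weights.
\end{proof}

\subsection{Classification up to central isogeny}

Fix a coordinate algebra $\fb=\fa\oplus\cB$. We first recall the model of
\cite[Example 5.9]{BY}.

\begin{example}[The unitary Lie algebra]\label{ex:u}
Let $y_1,\dots,y_n$ be the standard basis of the right $\fa$-module $\fa^n$,
and let $w(\sum y_ia_i,\sum y_ib_i)=\sum\bar a_ib_i$. Give $Y=\fa^n\oplus\cB$
the hermitian form $\xi=w\perp-\chi$, and put
\[
\fU=\{T\in\End_\fa(Y)\mid \xi(Ty,y')+\xi(y,Ty')=0\text{ for all }y,y'\in Y\}.
\]
We let $M_n(\F)\otimes\fa=M_n(\fa)$ act on $\fa^n$ by left multiplication and
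on $\cB$ by zero. Define $x_{ij}(a),x_i(u)\in\End_\fa(Y)$ by
\[
x_{ij}(a)=E_{ij}\otimes a-E_{ji}\otimes\bar a,\qquad
x_i(u)\colon\ y_jc\mapsto\delta_{ij}uc,\quad v\mapsto y_i\chi(u,v).
\]
Matrix multiplication gives \eqref{R1}--\eqref{R5}. Write endomorphisms in
blocks, indexed by $0,\dots,n$, for the orthogonal decomposition
$Y=\cB\oplus y_1\fa\oplus\dots\oplus y_n\fa$. The condition defining $\fU$
relates the block $(p,q)$ only to the block $(q,p)$, and solving it gives
\begin{equation}\label{eq:U}
\fU=\fU(\chi)\oplus\bigoplus_i\bigl(E_{ii}\otimes\fa^-\bigr)\oplus
\bigoplus_{i<j}x_{ij}(\fa)\oplus\bigoplus_ix_i(\cB).
\end{equation}
Here $\fa^-$ is the space of skew elements of $\fa$, and $\fU(\chi)$ consists
of the $\fa$-endomorphisms of $\cB$ which are skew for $\chi$.

The map $z\mapsto z\otimes e_1-z^t\otimes e_2$ embeds $gl_n$ in $\fU$ and sends
$E_{ij}$ to $x_{ij}(e_1)$ for $i\ne j$. The \emph{$\Theta_n$-graded unitary Lie
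algebra} $\fu=\fu(\fb)$ is the ideal of $\fU$ generated by $\fg=sl_n$.
\end{example}

\begin{prop}\label{prop:u}
The algebra $\fu$ is admissible and is coordinatised by $\fb$.
\end{prop}

\begin{proof}
The diagonal matrices of $gl_n$ act on the submodules $y_ie_1\fa$, $y_ie_2\fa$
and $\cB$ of $Y$ with weights $\ep_i$, $-\ep_i$ and $0$. The differences of
these weights lie in $\Theta_n$. So $\fU$ is pregraded and satisfies
\eqref{eq:Zn}, with $\fU_{ij}=x_{ij}(\fa)$ and $\fU_{0i}=x_i(\cB)$. Now apply
Lemma \ref{lem:basic}(2) and Proposition \ref{prop:Zn}.
\end{proof}

\begin{defn}
The \emph{Steinberg algebra} $\st=\st(\fb)$ is the Lie algebra with generators
$x_{ij}(a)$ and $x_i(u)$, linear in $a$ and $u$, and relations
\eqref{R1}--\eqref{R5}. For an edge $P$ put $X_P=x_{ij}(\fa)$ if $P=\{i,j\}$,
and $X_P=x_i(\cB)$ if $P=\{0,i\}$. Put $H=\sum_P[X_P,X_P]$.
\end{defn}

The relations are homogeneous, so $\st$ is $\cG$-graded, with $X_P$ of type $P$
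and $H$ of type $\emptyset$. The following is the standard argument for
Steinberg Lie algebras, cf.\ \cite{KL,AF}.

\begin{lem}\label{lem:st}
The algebra $\st$ is perfect, $[H,X_Q]\subseteq X_Q$ for every edge $Q$, and
$\st=H\oplus\bigoplus_PX_P$.
\end{lem}

\begin{proof}
The relations give $[X_P,X_Q]\subseteq X_{P+Q}$ for $P\ne Q$, where $X_{P+Q}=0$
if $P+Q$ is not an edge. Taking $b=1$ in \eqref{R2} and $a=1$ in \eqref{R3}, we
see that each $X_P$ equals $[X_{P'},X_{P''}]$ for some edges $P',P''$ different
from $P$. So $\st$ is perfect. Let $h\in[X_P,X_P]$. If $Q\ne P$, then
\[
[h,X_Q]\subseteq[X_P,[X_P,X_Q]]\subseteq[X_P,X_{P+Q}]\subseteq X_Q.
\]
In particular the derivation $\ad h$ preserves $X_{P'}$ and $X_{P''}$, so it
preserves $X_P$ too. Thus $H+\sum X_P$ contains the generators and is stable
under bracketing with them, so it equals $\st$. The sum is direct because the
summands have different types.
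\end{proof}

\begin{thm}\label{thm:st}
Let $L$ be an admissible Lie algebra coordinatised by $\fb$. Then the natural
homomorphism $\varphi\colon\st(\fb)\to L$ is a universal central extension.
\end{thm}

\begin{proof}
By Corollary \ref{cor:edges}, $\varphi$ is surjective. It preserves types and
is injective on each $X_P$, so $\ker\varphi\subseteq H$. Hence
$[\ker\varphi,X_P]\subseteq\ker\varphi\cap X_P=0$ for all $P$, and $\varphi$ is
a covering.

Let $U$ be the universal covering algebra of $L$. By Lemma \ref{lem:cover} it
is admissible, and the coordinatisation of $L$ lifts to it. So, by the first
paragraph, $\varphi$ factors through a covering $\st\to U$. This covering
splits, and is therefore an isomorphism since $\st$ is perfect.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem 5.13]{BY}.

\begin{thm}[Classification of $\Theta_n$-graded Lie algebras]\label{thm:main}
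For $n\ge5$ and a perfect Lie algebra $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is $(\Theta_n,sl_n)$-graded and, if $n=5,6$, satisfies
\eqref{eq:cond}.
\item There are $(\fa,\eta,e_1,e_2)$ and $(\cB,\chi)$ as in Definition
\ref{def:coord} such that $L$ is centrally isogenous to the $\Theta_n$-graded
unitary Lie algebra $\fu$ of the form $w\perp-\chi$ on $\fa^n\oplus\cB$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and let $\fb$ be the coordinate algebra of $L$ given by Theorem
\ref{thm:coord}. By Proposition \ref{prop:u} and Theorem \ref{thm:st},
$\st(\fb)$ is the universal covering algebra of both $L$ and $\fu(\fb)$.
Conversely, assume (2). As $\fu$ is admissible, two applications of Lemma
\ref{lem:cover} show that its universal covering algebra, and then $L$, are
admissible.
\end{proof}

\subsection{Universal central extensions}

It remains to make $\st$ explicit and to find its centre. The \emph{homogeneous
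components} of $\fb$ are $B=\cB e_2$, $B'=\cB e_1$, and the symmetric and skew
parts, in this order,
\[
A^+,A^-\text{ of }e_1\fa e_1\oplus e_2\fa e_2,\qquad
E,C\text{ of }e_1\fa e_2,\qquad E',C'\text{ of }e_2\fa e_1.
\]
Identify $S,S'$ with the symmetric matrices, $\Lambda,\Lambda'$ with the skew
matrices, and $V,V'$ with $\F^n$. Write $t\otimes u=\sum t_ix_i(u)$ for
$t\in\F^n$. Sorting \eqref{eq:U} by homogeneous components, we find that the
centraliser of $\fg$ in $\fU$ is $(I\otimes A^-)\oplus\fU(\chi)$, and that its
complement $\fm=[\fg,\fU]=[\fg,\fu]$ is the sum of the first seven terms of
\eqref{eq:iso}. Here $A=e_1\fa e_1$, and $\fg\otimes A$ is spanned by the
elements $z\otimes a-z^t\otimes\bar a$ with $z\in sl_n$, $a\in A$. In
particular, the generators with a coordinate in $A^\pm$, $B$, $B'$, $C\oplus E$,
$C'\oplus E'$ have degrees $0,1,-1,2,-2$, respectively.

Call a pair of homogeneous elements of $\fb$ \emph{matched} if, up to order, it
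lies in
\[
A^+\times A^+,\quad A^-\times A^-,\quad B\times B',\quad C\times C'
\quad\text{or}\quad E\times E'.
\]
Let $\{\fb,\fb\}$ be the vector space spanned by bilinear symbols
$\{\alpha,\beta\}$ ($\alpha,\beta\in\fb$), which vanish on unmatched
homogeneous pairs and are subject to
\begin{equation}\label{eq:cyc}
\{\alpha,\beta\}=-\{\beta,\alpha\},\qquad
\{\alpha\beta,\gamma\}+\{\beta\gamma,\alpha\}+\{\gamma\alpha,\beta\}=0.
\end{equation}
Note that $\{\bar a,\bar b\}=\{a,b\}$. For a matched pair $(\alpha,\beta)$
define a skew element $a_0\in\fa$ and a map $N\colon\cB\to\cB$ by
\[
\begin{aligned}
&a_0=[\alpha,\beta],&&N=0&&\text{if }\alpha,\beta\in\fa,\\
&a_0=\tfrac12[\alpha,\beta],&&
Nv=\tfrac n2\bigl(\alpha\chi(\beta,v)-\beta\chi(\alpha,v)\bigr)
&&\text{if }\alpha,\beta\in\cB,
\end{aligned}
\]
where $[\alpha,\beta]=\alpha\beta-\beta\alpha$. Define
$D_{\alpha,\beta}\in\End_\F(\fb)$ by
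\[
D_{\alpha,\beta}\,c=[a_0,c],\qquad D_{\alpha,\beta}\,v=Nv-va_0
\qquad(c\in\fa,\ v\in\cB).
\]
Put $D_{\alpha,\beta}=0$ for unmatched homogeneous pairs, and extend
bilinearly. These are the operators of \cite[Proposition 4.12]{BY}.

By Theorem \ref{thm:st} and Lemma \ref{lem:cover}, $\st$ is admissible and is
coordinatised by its generators. The covering $\varphi\colon\st\to\fu$ maps
$[\fg,\st]$ isomorphically onto $\fm$, and we identify the two. Thus
$\st=\fm\oplus D$, where $D$ is the centraliser of $\fg$ in $\st$. Let
$\pi\colon\st\to D$ be the projection. Define
\[
\langle a,b\rangle=\tfrac n2\,\pi[x_{ij}(a),x_{ji}(b)],\qquad
\langle u,v\rangle=\tfrac n2\,\pi[x_i(u),x_i(v)],\qquad
\langle a,u\rangle=\langle u,a\rangle=0.
\]
The choice of indices is immaterial, by \eqref{eq:equiv} and because
$\pi\sigma=\pi$ for $\sigma\in\Alt_n$.

\begin{lem}\label{lem:D}
The rule $\{\alpha,\beta\}\mapsto\langle\alpha,\beta\rangle$ defines a linear
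map of $\{\fb,\fb\}$ onto $D$. The element $\langle\alpha,\beta\rangle$ acts on
$\fm$ by $z\otimes\gamma\mapsto z\otimes D_{\alpha,\beta}\gamma$. If
$(\alpha,\beta)$ is matched, then $\pi$ can be replaced by averaging over
$\Alt_n$ in the definition of $\langle\alpha,\beta\rangle$.
\end{lem}

\begin{proof}
Skew-symmetry is clear. By \eqref{R1} we have
$\langle\bar a,\bar b\rangle=\langle a,b\rangle$, and $\pi$ kills all elements
of non-zero degree. So $\langle\,,\rangle$ vanishes on unmatched pairs. The
cyclic relation is trivial if an odd number of $\alpha,\beta,\gamma$ lie in
$\cB$ and the rest in $\fa$. Up to rotation, the other cases are
$(\alpha,\beta,\gamma)=(a,b,c)$ and $(u,a,v)$. Consider the corresponding
triples
\begin{equation}\label{eq:tri}
(x,y,z)=(x_{ij}(a),x_{jk}(b),x_{ki}(c))\quad\text{and}\quad
(x,y,z)=(x_i(u),x_{ij}(a),x_j(v)).
\end{equation}
In both, the pairs $([x,y],z)$, $([y,z],x)$, $([z,x],y)$ have coordinates
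$(\alpha\beta,\gamma)$, $(\beta\gamma,\alpha)$, $(\gamma\alpha,\beta)$. So the
cyclic relation is the image of the Jacobi identity under $\pi$. The map is
onto because $D=\pi(H)$ by Lemma \ref{lem:st}.

Let $(\alpha,\beta)$ be matched. The bracket defining
$\langle\alpha,\beta\rangle$ has type $\emptyset$ and degree $0$, so it lies in
the zero weight space $(\fh\otimes A)\oplus D$. On this space $\pi$ is the
average over $\Alt_n$, since a diagonal matrix of trace zero has average zero.
For matched pairs we compute in $\fu$ that
\[
[x_{ij}(a),x_{ji}(b)]=(E_{ii}+E_{jj})\otimes[a,b],\qquad
[x_i(u),x_i(v)]=E_{ii}\otimes[u,v]+\tfrac2nN.
\]
Averaging gives $\varphi\langle\alpha,\beta\rangle=I\otimes a_0+N$. Finally,
$[D,\fm]\subseteq\fm$, so the action on $\fm$ may be computed in $\fu$, where
\[
[I\otimes a_0+N,z\otimes c]=z\otimes[a_0,c],\qquad
[I\otimes a_0+N,x_i(v)]=x_i(Nv-va_0).\qedhere
\]
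\end{proof}

It follows that $\rho\colon\{\alpha,\beta\}\mapsto D_{\alpha,\beta}$ is a
well-defined linear map. Its kernel is the \emph{full skew-dihedral homology
group} $\HF(\fb)$. Applying $\ad\langle\alpha,\beta\rangle$ to
\eqref{R1}--\eqref{R4} and to $E_{12}$ shows that $D_{\alpha,\beta}$ is a
derivation of $\fb$ which commutes with the involution and kills $e_1$. Hence
it preserves the homogeneous components.

In the next proof we use the familiar interpretation of $2$-cocycles as
derivations into the dual module, cf.\ \cite{BeM}. It allows us to construct a
cocycle from its values on the generators.

\begin{prop}\label{prop:inj}
The map $\{\fb,\fb\}\to D$ of Lemma \ref{lem:D} is bijective.
\end{prop}

\begin{proof}
Define a skew bilinear map $\omega\colon\st\times\st\to\{\fb,\fb\}$ by
\[
\omega(x_{ij}(a),x_{ji}(b))=\{a,b\},\qquad \omega(x_i(u),x_i(v))=\{u,v\},
\]
and by declaring $\omega(H,\st)=0$ and $\omega(X_P,X_Q)=0$ for $P\ne Q$. This
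agrees with \eqref{R1} since $\{\bar a,\bar b\}=\{a,b\}$. If $x\in X_P$ and
$y\in X_Q$ with $P\ne Q$, then
\begin{equation}\label{eq:omega}
\omega([x,y],z)=\omega(x,[y,z])-\omega(y,[x,z])\qquad\text{for all }z\in\st.
\end{equation}
Indeed, for homogeneous $z$ all three terms vanish unless $P+Q$ is an edge and
$z\in X_{P+Q}$. In that case $(x,y,z)$ is, up to order, one of the triples
\eqref{eq:tri}, and \eqref{eq:omega} is the cyclic relation \eqref{eq:cyc}.

Make $M=\Hom_\F(\st,\{\fb,\fb\})$ an $\st$-module by $(xf)(z)=-f([x,z])$. Send
each generator $x$ to $(x,\omega(x,\cdot))\in\st\ltimes M$. By
\eqref{eq:omega} these elements satisfy the defining relations of $\st$, so we
obtain a homomorphism $x\mapsto(x,\zeta(x,\cdot))$. Thus $\zeta$ is a bilinear
map such that $\zeta(x,\cdot)=\omega(x,\cdot)$ for every generator $x$, and
\begin{equation}\label{eq:zeta}
\zeta([x,y],z)+\zeta(y,[x,z])=\zeta(x,[y,z])\qquad\text{for all }x,y,z\in\st.
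\end{equation}

We claim that $\zeta$ is skew. Symmetrising \eqref{eq:zeta} in $y$ and $z$
shows that the form $\zeta(y,z)+\zeta(z,y)$ is invariant, so its radical is an
ideal. It suffices to show that the radical contains every generator $z$. If
$y$ is a generator, then $\zeta(y,z)=-\zeta(z,y)$ because $\omega$ is skew. If
$x,y\in X_P$, then $\zeta(z,[x,y])=0$ by the definition of $\omega$. Also
$\zeta([x,y],z)=0$ by \eqref{eq:zeta}, since $[y,z]$ and $[x,z]$ are
homogeneous of a type other than $P$. The claim follows by Lemma \ref{lem:st}.

So \eqref{eq:zeta} says that $\zeta$ is a $2$-cocycle. Every central extension
of $\st$ splits by Theorem \ref{thm:st}. Hence $\zeta(x,y)=\tau([x,y])$ for a
linear map $\tau\colon\st\to\{\fb,\fb\}$. By the averaging statement of Lemma
\ref{lem:D}, $\tau\langle\alpha,\beta\rangle=\frac n2\{\alpha,\beta\}$ for all
matched pairs. Thus our surjective map has a left inverse.
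\end{proof}

We identify $D$ with $\{\fb,\fb\}$. Let $\kappa\colon\fm\times\fm\to\{\fb,\fb\}$
be the restriction of the bilinear map for which $M_n(\F)\otimes\fa$ and
$\F^n\otimes\cB$ are orthogonal and
\[
\kappa(z\otimes a,z'\otimes b)=\tfrac1n\tr(zz')\{a,b\},\qquad
\kappa(t\otimes u,t'\otimes v)=\tfrac2n\Bigl(\sum_it_it_i'\Bigr)\{u,v\}.
\]
For $T\in\fU$ let $T_\fm$ be its projection to $\fm$ along the centraliser of
$\fg$.

\begin{thm}\label{thm:uce}
The space $\Lhat=\fm\oplus\{\fb,\fb\}$ is a Lie algebra under the skew product
\begin{align*}
[m,m']&=(mm'-m'm)_\fm+\kappa(m,m'),\\
[\{\alpha,\beta\},z\otimes\gamma]&=z\otimes D_{\alpha,\beta}\gamma,\\
[\{\alpha,\beta\},\{\gamma,\gamma'\}]&=\{D_{\alpha,\beta}\gamma,\gamma'\}
+\{\gamma,D_{\alpha,\beta}\gamma'\},
\end{align*}
where $m,m',z\otimes\gamma\in\fm$. It is the universal covering algebra of
every admissible Lie algebra with coordinate algebra $\fb$, and its centre is
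$\HF(\fb)$.
\end{thm}

\begin{proof}
We show that these formulas hold in $\st=\fm\oplus D$; Theorem \ref{thm:st}
then gives universality. The second formula is in Lemma \ref{lem:D}. The third
follows from it, since $\ad d$ commutes with $\pi$ for $d\in D$. The
$\fm$-component of $[m,m']$ may be computed in $\fu$, so it remains to prove
that $\pi[m,m']=\kappa(m,m')$.

Both sides are $\fg$-invariant. Indeed, $\kappa$ pairs only mutually dual
isotypic components, and it does so through the standard invariant pairing of
the simple modules. For $\fg\otimes A$ this uses $\{a,\bar b\}=0$ for
$a,b\in A$, which is \eqref{eq:cyc} for the triple $(a,e_1,\bar b)$. The two
sides agree on $X_P\times X_P$ by the definition of $\langle\,,\rangle$. By
invariance under $\fh$, both vanish on pairs of different types. So they agree
on $X_P\times\fm$ for every $P$. Since the spaces $X_P$ generate the
$\fg$-module $\fm$, they agree everywhere.

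Central elements lie in $D$. An element $d\in D$ commutes with all the
generators if and only if $\rho(d)=0$. So the centre is $\HF(\fb)$.
\end{proof}

\begin{thm}\label{thm:iso}
Up to isomorphism, the admissible Lie algebras with coordinate algebra $\fb$
are exactly the quotients $\Lhat/J$, where $J$ is a subspace of $\HF(\fb)$.
Each such algebra $L$ satisfies
\[
L/Z(L)\cong\Lhat/\HF(\fb)\cong\fu/Z(\fu).
\]
\end{thm}

\begin{proof}
Each quotient $\Lhat/J$ is admissible and coordinatised by $\fb$, by Lemma
\ref{lem:cover}. Every admissible Lie algebra coordinatised by $\fb$, and in
particular $\fu$, is such a quotient by Theorem \ref{thm:uce}. The last
paragraph of the proof of that theorem shows that the centre of $\Lhat/J$ is
$\HF(\fb)/J$.
\end{proof}

\begin{rem}
The multiplication rules of \cite[Section 4]{BY} are obtained from Theorem
\ref{thm:uce} by expanding the matrix commutator. For example,
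\[
zz'\otimes ab-z'z\otimes ba
=(zz'+z'z)\otimes\frac{ab-ba}{2}+(zz'-z'z)\otimes\frac{ab+ba}{2}.
\]
So $\fb$ is the coordinate algebra in the sense of \cite[Theorem 4.14]{BY}.
Theorems \ref{thm:uce} and \ref{thm:iso} recover \cite[Theorems 5.12, 5.19 and
5.20]{BY}, where the relations $\{x,y\}=0$ are understood to cover all
unmatched pairs.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ABG1} B.~Allison, G.~Benkart and Y.~Gao, Central extensions of Lie
algebras graded by finite root systems, \emph{Math. Ann.} 316 (2000), 499--527.

\bibitem{ABG2} B.~Allison, G.~Benkart and Y.~Gao, Lie algebras graded by the
root systems $BC_r$, $r\ge2$, \emph{Mem. Amer. Math. Soc.} 158 (2002), no.~751.

\bibitem{AF} B.~N.~Allison and J.~R.~Faulkner, Nonassociative coefficient
algebras for Steinberg unitary Lie algebras, \emph{J. Algebra} 161 (1993),
1--19.

\bibitem{BY} A.~Baranov and H.~M.~Yaseen, Lie algebras graded by the weight
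system $(\Theta_n,sl_n)$, arXiv:1709.03023.

\bibitem{BeM} G.~Benkart and R.~V.~Moody, Derivations, central extensions, and
affine Lie algebras, \emph{Algebras Groups Geom.} 3 (1986), 456--492.

\bibitem{BZ} G.~Benkart and E.~Zelmanov, Lie algebras graded by finite root
systems and intersection matrix algebras, \emph{Invent. Math.} 126 (1996),
1--45.

\bibitem{BM} S.~Berman and R.~V.~Moody, Lie algebras graded by finite root
systems and the intersection matrix algebras of Slodowy, \emph{Invent. Math.}
108 (1992), 323--347.

\bibitem{DS} T.~De Medts and M.~Smet, Lie algebras graded by the root system
$AG_2$, arXiv:2611.12536.

\bibitem{EO} A.~Elduque and S.~Okubo, Lie algebras with $S_4$-action and
structurable algebras, \emph{J. Algebra} 307 (2007), 864--890.

\bibitem{G} Y.~Gao, Steinberg unitary Lie algebras and skew-dihedral homology,
\emph{J. Algebra} 179 (1996), 261--304.

\bibitem{KL} C.~Kassel and J.-L.~Loday, Extensions centrales d'alg\`ebres de
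Lie, \emph{Ann. Inst. Fourier (Grenoble)} 32 (1982), 119--142.

\bibitem{W} C.~A.~Weibel, \emph{An introduction to homological algebra},
Cambridge University Press, 1994.

\bibitem{Y} H.~M.~Yaseen, $(\Theta_n,sl_n)$-graded Lie algebras $(n=3,4)$,
arXiv:2003.14352.

\end{thebibliography}

\end{document}
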